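\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{mathtools}
\usepackage{enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{property}[thm]{Property}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\conf}[2]{\langle #1,#2\rangle}
\newcommand{\Pre}{\mathit{Pre}^*}
\newcommand{\Init}{C_{\mathit{Init}}}
\newcommand{\push}{\mathit{push}}
\newcommand{\pop}{\mathit{pop}}
\newcommand{\void}{\mathit{void}}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\newcommand{\OP}{\mathit{OP}}

\begin{document}

\title[Backwards Reachability by Tabulation]{Backwards Reachability for Higher-Order Pushdown Systems by Tabulation}
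\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higher-order pushdown systems operate on stacks whose entries are themselves stacks. Hague and Ong showed that, in an alternating system of order $n$, the configurations that can reach a regular set form a regular set, and that an automaton for it can be built in $n$-EXPTIME.

We give a short, self-contained proof of this theorem for all orders. A stack is read as a function application and evaluated in the hierarchy of all functions over a finite set. One saturation rule fills in a table of values for the stack symbols, one invariant shows that the table is sound, and the automaton is read off the finished table. The proof also yields the $(n-1)$-EXPTIME bound for the nondeterministic case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Higher-Order Pushdown Systems}

A pushdown system has a finite control and a stack of letters. In the higher-order systems that go back to Maslov~\cite{M76}, this stack is replaced by a \emph{store} of some order $n$. A store of order one is an ordinary stack, and a store of order $k$ is a stack of stores of order $k-1$. Besides rewriting its top letter, the system may copy or discard the topmost store of any order below $n$. Such systems generate the same trees as safe recursion schemes~\cite{KNU02}, and so serve as models of programs with higher-order functions. In an \emph{alternating} pushdown system (APDS), a move leads to a set of configurations, all of which must succeed.

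\subsection{Backwards Reachability}

Given a set $\Init$ of configurations, the backwards reachability problem asks for the set $\Pre(\Init)$ of configurations from which the system can reach it. Both sets are usually infinite and are represented by finite automata. Bouajjani, Esparza and Maler~\cite{BEM97} solved the problem at order one by \emph{saturation}, that is, by adding transitions to the automaton for $\Init$ for as long as possible. Bouajjani and Meyer~\cite{BM04} treated higher-order systems with one control state.

The general theorem is due to Hague and Ong~\cite{HO08}, who present order two in detail and refer to Hague's thesis~\cite{H09} for higher orders. Their construction keeps creating states. It defines an infinite sequence of automata, which is then folded into a finite one, an order at a time.

\subsection{Our Contribution}

We give a simpler proof of the theorem, for all orders and with the same complexity. Putting $s$ on top of the stack $t$ is written as an application $s\,t$. A store of order $n$ is described by the set of states from which it succeeds. A store of order $k-1$ is described by a function, which turns the description of $t$ into that of $s\,t$. We fix the finite sets of all possible descriptions in advance, so the only unknowns are the descriptions of the letters and of the empty stacks. These are computed by filling in a table.

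Three things keep the argument short.
\begin{enumerate}[(1)]
\item The stack operations and the target automaton are written as rules of a single form. The saturation and its correctness proof use only this form, and have no cases for the different operations or for the different orders of operation.
\item We saturate a table and not an automaton. A store has exactly one value, so there are no alternating runs to split or recombine. Copying a store just uses its value twice.
\item We allow \emph{all} functions as descriptions. No ordering of the function spaces, monotonicity lemma, type system or ranking of runs is needed.
\end{enumerate}
The heart of the proof is Section~\ref{sec:sequence}, which takes about a page. The proof of the main theorem relies on no earlier result. Our aim is the proof and not a practical algorithm: the table always has its worst-case number of cells.

\subsection{Related Work}

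The theorem is known, and so are the individual techniques that we use. Our contribution is the way they are combined, which removes most of the work.

\subsubsection{Saturation}

Seth~\cite{S08} gave a construction for order two with an explicit state set, which makes termination evident. The simplest proofs for all orders that we know, and the closest to ours, are the following two. Broadbent, Carayol, Hague and Serre~\cite{BCHS12,BCHS17} saturate a nested alternating automaton, with a rule for each stack operation. In~\cite{BCHS12} soundness is proved by giving a meaning to each state, by descending induction on its order. Our relation $\Vdash$ is an adaptation of that idea. Clemente, Parys, Salvati and Walukiewicz~\cite{CPSW15} encode stores as trees and saturate an alternating tree automaton. Both works cover collapsible systems, which we do not consider, and both reason about runs of alternating automata throughout.

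By a different route, Carayol, Hague, Meyer, Ong and Serre~\cite{CHMOS08} obtain regular winning regions for parity games by repeatedly lowering the order.

\subsubsection{Finite Models}

Reading a store as an applicative term comes from the translation of automata into recursion schemes~\cite{KNU02}. Evaluating schemes in finite domains is the approach of Aehlig~\cite{A07}, of Salvati and Walukiewicz~\cite{SW15}, and of Hague, Meyer and Muskalla~\cite{HMM17}. The last two use monotone functions. Parys~\cite{P12} assigns finite types to stores compositionally. The relation $\Vdash$ is a logical relation in the usual sense~\cite{S85}.

\subsubsection{Horn Clauses}

Our rules are essentially a special case of the higher-order monadic shallow linear Horn clauses of Jochems, Jones and Ramsay~\cite{JJR23}, who decide such clauses by resolution. Ong and Wagner~\cite{OW19} showed, for higher-order constrained Horn clauses, that accumulating consequences over full function spaces gives the right answer although the consequence operator is not monotone. The same phenomenon underlies item~(3) above.

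\subsection{Document Structure}

Section~\ref{sec:prelim} defines systems and automata, and writes stores as terms. Section~\ref{sec:main} states and proves the theorem. Section~\ref{sec:applications} applies it to games and recalls the matching lower bound, and Section~\ref{sec:conclusion} concludes. The nondeterministic case is in the appendix.

\section{Preliminaries}
\label{sec:prelim}

We fix an order $n\ge 2$, on which all implicit constants and polynomials may depend. Let $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. The systems and automata below are those of~\cite{HO08}.

\subsection{Alternating Higher-Order Pushdown Systems}

A \emph{$0$-store} is a letter of a finite alphabet $\Sigma$. For $k\ge1$, a \emph{$k$-store} is a finite sequence of $(k-1)$-stores, with its top on the left. It must be non-empty if $k\ge2$. An $n$-store that has a top letter admits the following operations. For $w\in\Sigma^*$, the operation $\push_w$ replaces the top letter by $w$. For $2\le k\le n$, the operation $\push_k$ duplicates the first element of the topmost $k$-store, and $\pop_k$ deletes that element. If it is the only element, $\pop_k$ is undefined.

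\begin{defi}
An \emph{order-$n$ APDS} has a finite set $\mathcal P$ of control states and a finite set of commands $(p,a,\OP)$, where $p\in\mathcal P$, $a\in\Sigma$, and $\OP$ is a finite set of pairs $(o,p')$ of an operation and a control state. A \emph{configuration} is a pair $\conf p\gamma$, where $\gamma$ is an $n$-store or the symbol $\triangledown$ for an undefined store.

If $\gamma$ is a store with top letter $a$, the command $(p,a,\OP)$ gives a move $\conf p\gamma\hookrightarrow C$. The set $C$ has one member for each $(o,p')\in\OP$, namely $\conf{p'}{o(\gamma)}$ if $o(\gamma)$ is defined and $\conf p\triangledown$ otherwise. The set $\Pre(\Init)$ is the least set $W\supseteq\Init$ such that $\conf p\gamma\in W$ whenever $\conf p\gamma\hookrightarrow C$ and $C\subseteq W$.
\end{defi}

In~\cite{HO08}, one instead rewrites a set of configurations, one member at a time, until it is contained in $\Init$. The definitions agree. Going backwards along such a rewriting, all sets stay within $W$. Conversely, starting from a member of $W$, we can keep replacing members outside $\Init$ by successors that entered $W$ at an earlier stage, and this terminates.

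\subsection{$n$-Store Multi-Automata}

\begin{defi}
A \emph{$k$-store automaton} has finitely many states, one of them initial and some of them final, and finitely many transitions $q\xrightarrow{B}R$, where $R$ is a set of states. The label $B$ is a $(k-1)$-store automaton if $k\ge2$. If $k=1$ it is a letter, which accepts only itself. We say that these states and transitions have \emph{order $k$}.

A state $q$ accepts the empty sequence if it is final. It accepts a sequence $\gamma w$ with first element $\gamma$ if, for some transition $q\xrightarrow{B}R$, the label $B$ accepts $\gamma$ and every state of $R$ accepts $w$. The automaton accepts what its initial state accepts. By convention, initial states are not final when $k\ge2$.

An \emph{$n$-store multi-automaton} is an $n$-store automaton with a separate initial state $q^p$ for each $p\in\mathcal P$. It accepts $\conf p\gamma$ if $q^p$ accepts $\gamma$, and it records which configurations $\conf p\triangledown$ it accepts. The sets accepted by multi-automata are called \emph{regular}.
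\end{defi}

\subsection{Stores as Terms}
\label{sec:terms}

Every letter is a constant of order $0$. For $1\le k\le n$ there is a constant $\bot_k$ and a variable $x_k$, both of order $k$. If $s$ has order $k-1$ and $t$ has order $k$, then $s\,t$ is a term of order $k$. Application associates to the left.

We read $\bot_k$ as the empty sequence and $s\,t$ as the sequence $t$ with $s$ put on top. Closed terms are then the same as stores, except that empty sequences are allowed at every order. For example, the $2$-store $[[ab][a]]$ is the term $a\,(b\bot_1)\,(a\bot_1\bot_2)$. The definition of acceptance applies unchanged to closed terms.

Each closed term of order $n$ has a unique form $c\,s_{j+1}\cdots s_n$, where $c$ is a constant of some order $j$ and each $s_k$ has order $k$. We abbreviate this to $c\,\bar s$, and likewise write $c\,\bar x$ for $c\,x_{j+1}\cdots x_n$. The term is \emph{void} if $j\ge2$. No store is void. The operations become
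\begin{align*}
\push_{b_1\ldots b_\ell}(a\,\bar x)&=\bigl(b_1(\cdots(b_\ell\,x_1))\bigr)\,x_2\cdots x_n,\\
\push_k(a\,\bar x)&=u\,(u\,x_k)\,x_{k+1}\cdots x_n\qquad\text{where }u=a\,x_1\cdots x_{k-1},\\
\pop_k(a\,\bar x)&=x_k\cdots x_n.
\end{align*}
On a store $a\,\bar s$, the right-hand side gives the result of the operation if this is defined. Otherwise the operation is $\pop_k$ and $s_k=\bot_k$, so it gives a void term.

\section{Backwards Reachability}
\label{sec:main}

\begin{thm}[Hague and Ong]
\label{thm:main}
Given an order-$n$ APDS and an $n$-store multi-automaton $A_0$ accepting $\Init$, an $n$-store multi-automaton $A_*$ accepting $\Pre(\Init)$ can be constructed in $n$-EXPTIME. In particular, $\Pre(\Init)$ is regular.

More precisely, the time is $\exp_n(O(m))$ times a polynomial in the size of the input, where $m$ counts the states of $A_0$ and of the automata nested in it.
\end{thm}

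After an example, we express the problem as a set of rules, saturate a table under these rules, and turn the table into $A_*$.

\subsection{Example}

Let $n=2$. Take the commands
\[
(p,a,\{(\push_2,p')\}),\qquad (p',a,\{(\push_\varepsilon,p')\}),\qquad (p',b,\{(\pop_2,p'')\}),
\]
and let the target consist of the configurations with control state $p''$ and top letter $a$. If $p(s)$ stands for ``$\conf ps$ can reach the target'', the problem is described by four rules:
\begin{align*}
p(a\,x_1x_2)&\leftarrow p'(a\,x_1(a\,x_1x_2)), & p'(a\,x_1x_2)&\leftarrow p'(x_1x_2),\\
p'(b\,x_1x_2)&\leftarrow p''(x_2), & p''(a\,x_1x_2)&\leftarrow\true.
\end{align*}

Now let $x_2$ range over sets $d_2$ of control states, and $x_1$ over functions $d_1$ from such sets to such sets. We look for sets $a\,d_1d_2$ and $b\,d_1d_2$, starting with empty ones. In the first round we put $p''$ into every $a\,d_1d_2$. We also put $p'$ into $a\,d_1d_2$ if $p'\in d_1(d_2)$, and into $b\,d_1d_2$ if $p''\in d_2$. In the second round, the rule for $\push_2$ puts $p$ into $a\,d_1d_2$ if $p'\in d_1(a\,d_1d_2)$. This condition holds when $d_1$ is the value of $b\bot_1$, since that function maps every set containing $p''$ to $\{p'\}$. We have found that $\conf p{[[ab]]}$ can reach the target.

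\subsection{Constructing the Rules}

Let $\Pi$ be a finite set of \emph{predicates}. An \emph{atom} is an expression $p(t)$, where $p\in\Pi$ and $t$ is a term of order $n$. A \emph{rule} has the form
\[
p(c\,\bar x)\leftarrow\varphi,
\]
where $c$ is a constant and the \emph{body} $\varphi$ is built with $\wedge$, $\vee$, $\true$ and $\false$ from atoms whose variables are among $\bar x$. We write $\varphi[\bar s]$ and $t[\bar s]$ for the result of substituting $\bar s$ for $\bar x$. A set of closed atoms is \emph{closed under the rule} if it contains $p(c\,\bar s)$ whenever it makes $\varphi[\bar s]$ true. Since bodies are positive, there is a least set $M$ closed under a given family of rules. An atom is in $M$ exactly when some rule derives it from $M$.

For our problem, $\Pi$ consists of the control states, the states of $A_0$ and its nested automata (all taken to be distinct), and one more predicate $\void$.

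\begin{defi}
\label{def:rules}
The rules are as follows.
\begin{enumerate}[(R1)]
\item $\void(\bot_k\,\bar x)\leftarrow\true$, for $2\le k\le n$.
\item $q(\bot_k\,\bar x)\leftarrow\true$, for each final state $q$ of order $k$.
\item $q(c\,\bar x)\leftarrow B(c\,\bar x)\wedge\bigwedge_{r\in R}r(x_k\cdots x_n)$, for each transition $q\xrightarrow{B}R$ of order $k$ and each constant $c$ of order less than $k$. If $B$ is an automaton, it stands here for its initial state. If $B$ is a letter, $B(c\,\bar x)$ is the truth value of $c=B$.
\item $p(c\,\bar x)\leftarrow q^p(c\,\bar x)$, for each $p\in\mathcal P$ and $c\in\Sigma\cup\{\bot_1\}$.
\item For each command $(p,a,\OP)$, with $\tau_p$ the truth value of $\conf p\triangledown\in\Init$,
\[
p(a\,\bar x)\leftarrow\bigwedge_{(o,p')\in\OP}\Bigl(p'\bigl(o(a\,\bar x)\bigr)\vee\bigl(\tau_p\wedge\void(o(a\,\bar x))\bigr)\Bigr).
\]
\end{enumerate}
\end{defi}

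\begin{lem}
\label{lem:rules}
For every $p\in\mathcal P$ and $n$-store $\gamma$, we have $p(\gamma)\in M$ iff $\conf p\gamma\in\Pre(\Init)$.
\end{lem}
\begin{proof}
Let $q$ be a state and $u$ a closed term, both of order $k$. We claim that $q(u\,s_{k+1}\cdots s_n)\in M$ iff $q$ accepts $u$, by induction on the size of $u$. If $u=\bot_k$, only (R2) can derive the atom, and it does so iff $q$ is final. If $u=v\,w$, only (R3) can derive it. By induction, the body then says that $B$ accepts $v$ and every state of $R$ accepts $w$, which is the definition of acceptance. This proves the claim. So on a store $\gamma$ the body of (R4) says that $\conf p\gamma\in\Init$.

The predicate $\void$ holds exactly of the void terms, and no control state holds of a void term. On a store $\gamma$, the conjunct of (R5) for $(o,p')$ therefore reduces to $p'(o(\gamma))$ if $o(\gamma)$ is defined, and to $\tau_p$ otherwise. As $\conf p\triangledown$ has no moves, $\tau_p$ is also the truth value of $\conf p\triangledown\in\Pre(\Init)$. Thus (R4) and (R5), restricted to stores, are the two closure conditions that define $\Pre(\Init)$.
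\end{proof}

\subsection{Constructing the Sequence $F_0,F_1,\ldots$}
\label{sec:sequence}

This section applies to any finite family of rules. Define finite sets $D_n,\ldots,D_0$ by
\[
D_n=2^\Pi,\qquad D_{k-1}=\text{the set of all functions from $D_k$ to $D_k$}.
\]
An \emph{entry} is an expression $p(c\,\bar d)=p(c\,d_{j+1}\cdots d_n)$, where $p\in\Pi$, the constant $c$ has order $j$, and $d_k\in D_k$ for each $k$. A \emph{table} $F$ is a set of entries. It gives every closed term of order $k$ a \emph{value} in $D_k$:
\[
\val c_F(d_{j+1})\cdots(d_n)=\{\,p\mid p(c\,\bar d)\in F\,\},\qquad \val{s\,t}_F=\val s_F\bigl(\val t_F\bigr).
\]
We may also substitute elements $d_k\in D_k$ for the variables, with $\val{d_k}_F=d_k$. An atom $p(t)$ without variables is \emph{true in $F$} if $p\in\val t_F$.

\begin{defi}
Let $F_0=\emptyset$ and
\[
F_{i+1}=F_i\cup\{\,p(c\,\bar d)\mid p(c\,\bar x)\leftarrow\varphi\text{ is a rule and }\varphi[\bar d]\text{ is true in }F_i\,\}.
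\]
There are finitely many entries, so the sequence becomes constant. Its limit is $F_*$.
\end{defi}

We show that the closed atoms true in $F_*$ are exactly those of $M$.

\begin{property}[Completeness]
\label{prop:complete}
If $p(s)\in M$, then $p\in\val s_{F_*}$.
\end{property}
\begin{proof}
It suffices to show that the set of closed atoms true in $F_*$ is closed under each rule $p(c\,\bar x)\leftarrow\varphi$. Suppose that $\varphi[\bar s]$ is true in $F_*$, and put $d_k=\val{s_k}_{F_*}$. Replacing subterms by their values does not change the value of a term, so $\varphi[\bar d]$ is true in $F_*$. Hence $p(c\,\bar d)\in F_*$, which says that $p\in\val{c\,\bar s}_{F_*}$.
\end{proof}

\begin{property}[Soundness]
\label{prop:sound}
If $p\in\val s_{F_*}$, then $p(s)\in M$.
\end{property}
\begin{proof}
For a closed term $s$ of order $k$ and $d\in D_k$, we define $s\Vdash d$ by descending induction on $k$.
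\begin{enumerate}[$\bullet$]
\item If $k=n$, it means that $p(s)\in M$ for all $p\in d$.
\item If $k<n$, it means that $s\,t\Vdash d(e)$ whenever $t\Vdash e$ at order $k+1$.
\end{enumerate}
On tuples, $\Vdash$ is taken componentwise. Call a table $F$ \emph{sound} if $c\Vdash\val c_F$ for every constant $c$. Unfolding the definition of $\Vdash$, this says that
\begin{equation}
\label{eq:entries}
p(c\,\bar d)\in F\ \text{ and }\ \bar s\Vdash\bar d\quad\text{imply}\quad p(c\,\bar s)\in M.
\end{equation}
If $F$ is sound and $\bar s\Vdash\bar d$, then every term $t$ with variables among $\bar x$ satisfies
\begin{equation}
\label{eq:terms}
t[\bar s]\Vdash\val{t[\bar d]}_F.
\end{equation}
Indeed, this is assumed for constants and variables, and it passes to applications by the definition of $\Vdash$.

The empty table $F_0$ satisfies \eqref{eq:entries}. Suppose that $F_i$ is sound. Let $p(c\,\bar d)$ be added to it by a rule with body $\varphi$, and let $\bar s\Vdash\bar d$. If an atom $p'(t[\bar d])$ of $\varphi[\bar d]$ is true in $F_i$, then $p'(t[\bar s])\in M$ by \eqref{eq:terms}. Since $\varphi$ is positive and $\varphi[\bar d]$ is true in $F_i$, the set $M$ makes $\varphi[\bar s]$ true. Hence $p(c\,\bar s)\in M$, and $F_{i+1}$ satisfies \eqref{eq:entries}.

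So $F_*$ is sound. For the closed term $s$, \eqref{eq:terms} gives $s\Vdash\val s_{F_*}$, as required.
\end{proof}

We have not claimed that the value of a term grows with $i$. The first proof uses only that nothing can be added to $F_*$. The second uses only that each entry was justified when it was added.

\subsection{Constructing the Automaton $A_*$}

Take the rules of Definition~\ref{def:rules}, and write $\val s$ for $\val s_{F_*}$. By Lemma~\ref{lem:rules} and Properties~\ref{prop:complete} and~\ref{prop:sound}, every $p\in\mathcal P$ and $n$-store $\gamma$ satisfy
\begin{equation}
\label{eq:pre}
\conf p\gamma\in\Pre(\Init)\iff p\in\val\gamma.
\end{equation}
It remains to let an automaton check values.

\begin{property}
\label{prop:automaton}
There is an $n$-store multi-automaton $A_*$ that accepts $\Pre(\Init)$.
\end{property}
\begin{proof}
For $1\le k\le n$, take an automaton with state set $D_k$ and the single final state $\val{\bot_k}$. For each $e\in D_k$ it has the transitions
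\[
\val a(e)\xrightarrow{\ a\ }\{e\}\quad(k=1,\ a\in\Sigma),\qquad\qquad
d(e)\xrightarrow{\ B_d\ }\{e\}\quad(k\ge2,\ d\in D_{k-1}),
\]
where $B_d$ is the automaton of order $k-1$ started in the state $d$. Since $\val{s\,t}=\val s(\val t)$, induction on terms shows that a state $e$ accepts exactly the closed terms of value $e$. To meet the convention on initial states, we start each $B_d$ of order at least two in a fresh non-final copy of $d$. This affects only the empty sequence, which is not a store at those orders.

To the automaton of order $n$ add, for each $p\in\mathcal P$, a fresh non-final initial state $q^p$. Give it the outgoing transitions of all states $e\in D_n$ that contain $p$. Then $q^p$ accepts a store $\gamma$ iff $p\in\val\gamma$. Finally, accept the same configurations $\conf p\triangledown$ as $A_0$. By \eqref{eq:pre}, the resulting automaton accepts $\Pre(\Init)$.
\end{proof}

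\subsection{Complexity}

Since $A_0$ has an initial state for each control state, $N=|\Pi|$ is at most $2m+1$. We have $|D_n|=2^N$ and $|D_{k-1}|\le2^{|D_k|^2}$, so
\[
E=|D_1|\cdots|D_n|\le\exp_n(O(N)).
\]
The set $D_0$ is never enumerated, as no variable or state has order $0$.

There are at most $N(|\Sigma|+n)E$ entries, and every round before the limit adds one. A round evaluates each rule on at most $E$ tuples, and the rules have polynomial total size. Every value is a look-up table with at most $E$ cells of $N$ bits. Hence $F_*$ is computed in time polynomial in $E$ and the size of the input. The same holds for $A_*$, even if its nested labels are written out in full. A fixed power of $E$ is still $\exp_n(O(m))$, so the proof of Theorem~\ref{thm:main} is complete.\qed

\medskip

Without alternation, one exponential can be saved by shrinking $D_{n-1}$. This is shown in Appendix~\ref{sec:nondet}.

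\section{Applications}
\label{sec:applications}

We recall from~\cite{HO08} the application to games, which also shows that the bound is tight. A \emph{reachability game} is played on an order-$n$ APDS with $|\OP|=1$ in every command. The control states are divided between Eloise and Abelard, and there is a regular target $\mathcal R$ of configurations with defined stores. The owner of the current control state chooses an applicable command whose operation is defined. Eloise wins if the play reaches $\mathcal R$, or a configuration of Abelard at which he has no such choice.

\begin{cor}
Eloise's winning region is regular and can be computed in $n$-EXPTIME.
\end{cor}
\begin{proof}
Keep Eloise's commands. For each state $p$ of Abelard and each letter $a$, merge his commands into a single command $(p,a,\OP)$, where $\OP$ may be empty. Let $\Init$ consist of $\mathcal R$ and of Abelard's configurations whose store is $\triangledown$ or has no top letter. This set has an automaton of polynomial size. On configurations with defined stores, the closure conditions for $\Pre(\Init)$ are those for Eloise's attractor, which is her winning region. Now apply Theorem~\ref{thm:main}.
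\end{proof}

Cachat and Walukiewicz~\cite{CW07} proved that deciding the winner of an order-$n$ reachability game from a given configuration is $n$-EXPTIME-hard. Together with \eqref{eq:pre}, this makes membership in $\Pre(\Init)$ an $n$-EXPTIME-complete problem, as observed in~\cite{HO08}.

\section{Conclusion}
\label{sec:conclusion}

Once stores are written as terms, backwards reachability for higher-order APDSs becomes the bottom-up evaluation of rules over finite sets of functions. Termination holds because the table is finite, completeness because it is saturated, and soundness because of a single invariant.

Section~\ref{sec:sequence} makes little use of the particular shape of stores. It would be natural to apply it to collapsible systems, by making the link of a letter an extra argument. B\"uchi and parity conditions are less immediate, since they involve greatest fixed points and our table only ever grows.

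\appendix

\section{The Nondeterministic Case}
\label{sec:nondet}

Hague and Ong remark that their bound drops to $(n-1)$-EXPTIME for nondeterministic systems. We prove this when $A_0$ also has no alternation at order $n$. Its nested automata may still alternate.

\begin{prop}
Suppose that $|\OP|=1$ in every command and that $|R|\le1$ in every order-$n$ transition of $A_0$. Then the factor $\exp_n(O(m))$ in Theorem~\ref{thm:main} can be replaced by $\exp_{n-1}(O(m^2))$.
\end{prop}
\begin{proof}
In the bodies of (R3), replace $x_n$ by $\bot_n$ in each atom whose predicate is a state of order less than $n$. The claim in the proof of Lemma~\ref{lem:rules} holds for arbitrary $s_{k+1},\ldots,s_n$, so that proof is unaffected. Now, in every conjunction in every rule, $x_n$ occurs in at most one conjunct.

Call a function $D_n\to D_n$ \emph{additive} if it preserves binary unions. Such a function is determined by its values on the empty set and the singletons, so there are at most $2^{N(N+1)}$ of them. Redefine $D_{n-1}$ as the set of additive functions, and build $D_{n-2},\ldots,D_0$ from it as before. Then $E\le\exp_{n-1}(O(N^2))$.

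The rest of Section~\ref{sec:main} is unchanged, provided that the values of the constants lie in the new sets. So we must show that $\val c_{F_i}(d_{j+1})\cdots(d_{n-1})$ is additive for each constant $c$ of order $j<n$. This is clear for $F_0$. Assume it for $F_i$, and fix $d_{j+1},\ldots,d_{n-1}$. A term containing $x_n$ has the form $u_1(\cdots(u_\ell\,x_n))$, where $u_1,\ldots,u_\ell$ have order $n-1$ and so do not contain $x_n$. Its value in $F_i$ is therefore an additive function of $d_n$. Consequently, an atom is true at $d_n=X\cup Y$ iff it is true at $d_n=X$ or at $d_n=Y$. This property is preserved by disjunction, and by conjunction with a formula not containing $x_n$, so every body has it. The function for $F_{i+1}$ is thus a pointwise union of additive functions, and is itself additive.
\end{proof}

\end{document}
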